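\documentclass[11pt,a4paper]{article}
\title{Non-commutative Crepant Resolutions of\\ Determinantal and Pfaffian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sEnd}{\mathcal{E}\!\mathit{nd}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Symp}{Sp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
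\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a singularity of the expected dimension, regular in codimension three, which is cut out by minors of a square matrix or by Pfaffians of a skew-symmetric matrix of odd size. We prove that $R$ has a non-commutative crepant resolution if and only if the linear part of the matrix satisfies an explicit rank condition.

In particular, this solves the existence problem for Gorenstein singularities of embedding codimension three which are regular in codimension three.
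\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $S=\CC[[y_1,\dots,y_N]]$ and let $A$ be an $n\times n$ matrix with entries in the maximal ideal $\nn$ of $S$. We ask when the locus $\Spec R$ on which $\rk A\le r$ has a \emph{non-commutative crepant resolution}. If $W$ is the space of matrices, arbitrary or skew-symmetric, and $X\subset W$ is the cone of those of rank at most $r$, this locus is a fibre product:
\begin{align*}
\xymatrix{
\Spec R \ar@{^{(}->}[d] \ar[r] & X \ar@{^{(}->}[d] \\
\Spec S \ar[r]^-{A} & W
}
\end{align*}

Non-commutative crepant resolutions were introduced by Van den Bergh. They abstract the role which the skew group algebra plays for a quotient singularity, and which the endomorphism algebra of a tilting bundle plays for a threefold flop.

\begin{defn}[\cite{VdB04}]
A non-commutative crepant resolution (NCCR) of a normal Gorenstein domain $R$ is an algebra $\Lambda=\End_R(M)$, with $M$ a non-zero finitely generated reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$.
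\end{defn}

Which singularities have an NCCR is a basic open problem, see the survey \cite{VdB22}. It is especially hard to rule one out, since nothing is assumed about the rank or the origin of $M$. For complete intersections which are regular in codimension three the answer is known: only the regular ones have an NCCR. Dao proved this when $M$ satisfies $(S_3)$ \cite{Dao10}. The general case follows by applying \v{C}esnavi\v{c}ius's Lefschetz theorem for vector bundles \cite{Ces20} at a generic point of the singular locus. This accounts for Gorenstein rings of embedding codimension at most two. The next case is codimension three, where by \cite{BE77} every Gorenstein ring is Pfaffian.

Here the answer can no longer be uniformly negative. The cone $X$ itself has an NCCR for square matrices \cite{BLV16} and for skew-symmetric matrices of odd size \cite{SV17}. NCCRs restrict to general sections by the Bertini theorem of \cite{RSV19}. Linear sections of $\mathbb{P}(X)$ have been studied through homological projective duality \cite{Kuz07}, \cite{BBF16}, \cite{RS19}. These results concern particular resolutions. When a particular resolution fails to restrict, they leave open whether some other one exists.

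We settle the question for an arbitrary matrix of power series and arbitrary $M$, provided that $R$ has the expected dimension and is regular in codimension three. Our criterion is false without the latter hypothesis (Example \ref{ex-sharp}), and we do not solve the existence problem outside this range.

The argument takes three steps. In Section \ref{sec-cone} we attach to an algebra $\Gamma$ of finite global dimension over a local ring $(Q,\mm)$ a closed cone
\begin{align*}
\Sigma(\Gamma)\subset \mm/\mm^2 ,
\end{align*}
which records the regular sequences modulo which $\Gamma$ keeps finite global dimension. This is a support variety in the sense of \cite{Avr89}, \cite{AB00}, \cite{AI18}; see \cite{NP20} for a non-commutative theory. We prove the form of it that we need.

In Section \ref{sec-obstruction} we present $R$ as the quotient of the completed local ring $Q$ of $X\times\CC^N$ by the equations of the graph of $A$. Following \cite{Ces20}, we deform a vector bundle on the regular locus, and so lift any NCCR of $R$ to a Cohen--Macaulay algebra $\Gamma$ over $Q$. Little is known about this algebra, but we show that $\Sigma(\Gamma)$ must contain the projective dual $X^\vee$. The resulting obstruction is valid for every Cohen--Macaulay cone $X$ spanning $W$.

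In Section \ref{sec-classification} we show that $\Sigma(\Gamma)=X^\vee$ for the resolutions of \cite{BLV16} and \cite{SV17}. Thus the obstruction is the only one, and if $R$ has any NCCR at all, then the pullback of the standard one is an NCCR.

Together these steps give the following, which is Theorem \ref{thm-main}.

\begin{theorem*}[Existence criterion]
Let $A$ be an $n\times n$ matrix with entries in $\nn$, and let $R=S/I$, where either
\begin{enumerate}
\item[\rm (D)] $1\le r\le n-1$, and $I$ is generated by the minors of $A$ of size $r+1$ and has height $(n-r)^2$; or
\item[\rm (P)] $A$ is skew-symmetric, $n$ is odd, $r$ is even, $2\le r\le n-3$, and $I$ is generated by the Pfaffians of $A$ of size $r+2$ and has height $\binom{n-r}{2}$.
\end{enumerate}
Assume that $R$ is regular in codimension three. Then $R$ has an NCCR if and only if
\begin{align*}
\tr(\xi A)\notin \nn^2
\end{align*}
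for every non-zero complex $n\times n$ matrix $\xi$ of rank at most $n-r$, taken skew-symmetric in case {\rm (P)}. If $R$ has an NCCR and is an isolated singularity, then $r=1$ in case {\rm (D)} and $r=2$ in case {\rm (P)}.
\end{theorem*}

\section{The critical cone}\label{sec-cone}

\subsection{Algebras of finite global dimension}

In this section $(Q,\mm)$ is a complete noetherian local $\CC$-algebra with residue field $\CC$. A \emph{finite $Q$-algebra} is a non-zero associative $Q$-algebra $\Gamma$ which is finitely generated as a $Q$-module. Such an algebra is noetherian and semiperfect, and $\mm\Gamma\subset\rad\Gamma$. Write $T=\Gamma/\rad\Gamma$. The global dimension of $\Gamma$ equals $\pd_\Gamma T$. Using a minimal resolution, we see that it is finite if and only if $\Ext^*_\Gamma(T,T)$ is a finite-dimensional vector space.

For a sequence $f=(f_1,\dots,f_c)$ in $\mm$ we write $\Gamma/f$ for $\Gamma/\sum f_j\Gamma$. It has the same semisimple quotient $T$.

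\begin{lemma}\label{lem-basic}
Let $\Gamma$ be a finite $Q$-algebra.
\begin{enumerate}
\item If $f$ is $\Gamma$-regular and $\Gamma/f$ has finite global dimension, then so does $\Gamma$.
\item If $\Gamma$ has finite global dimension, and $\Gamma_\pp$ is a non-zero free $Q_\pp$-module for a prime $\pp$, then $Q_\pp$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex gives $\pd_\Gamma \Gamma/f\le c$, so $\pd_\Gamma T\le \pd_{\Gamma/f}T+c$. This proves the first claim. For the second, localise at $\pp$ a finite projective resolution of $\Gamma/\pp\Gamma$. The result is a finite free resolution over $Q_\pp$ of a non-zero vector space over the residue field of $Q_\pp$. Hence $Q_\pp$ is regular.
\end{proof}

\subsection{Reduction modulo a regular sequence}

We write $\bar g$ for the class of $g\in\mm$ in $\mm/\mm^2$.

\begin{prps}[Critical cone]\label{prps-cone}
Let $\Gamma$ be a finite $Q$-algebra of finite global dimension. There is a closed cone $\Sigma(\Gamma)\subset\mm/\mm^2$, containing $0$, such that for any $\Gamma$-regular sequence $f=(f_1,\dots,f_c)$ in $\mm$ the following are equivalent:
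\begin{enumerate}
\item $\Gamma/f$ has finite global dimension.
\item $\sum_j\xi_j\bar f_j\notin\Sigma(\Gamma)$ for all non-zero $\xi\in\CC^c$.
\end{enumerate}
\end{prps}

\begin{proof}
We use the Shamash--Eisenbud resolution \cite{Eis80} in the form given in \cite{AB00}.

\emph{Definition of the cone.} Let $z_1,\dots,z_e$ minimally generate $\mm$. Let $K$ be their Koszul complex over $\Gamma$. It is a dg algebra with exterior generators $\theta_i$ of homological degree $1$ and $\partial\theta_i=z_i$. Regard $T$ as a dg $K$-module in degree $0$, and choose a semifree resolution $G\to T$ in non-negative degrees with finitely many generators in each degree. For $m>\pd_\Gamma T$ set
\begin{align*}
F=G/(G_{>m}+\partial G_{m+1}).
\end{align*}
This is a dg $K$-module with a $K$-linear quasi-isomorphism $F\to T$. Since $F_m$ is an $m$-th syzygy of $T$, it is also a bounded complex of finitely generated projective $\Gamma$-modules.

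The graded space $H=\Hom_\Gamma(F,T)$ is finite-dimensional and is killed by $\mm$. So for $v=\sum v_i\bar z_i$ the odd operator
\begin{align*}
\delta_v=\partial^*+\sum_i v_i\theta_i^*
\end{align*}
on $H$ has square zero. Define $\Sigma(\Gamma)$ to be the set of $v$ for which $(H,\delta_v)$ is not exact. It is closed, by semicontinuity of rank. It is a cone, since conjugation by $t^{\deg}$ takes $\delta_v$ to $t\delta_{t^{-2}v}$. It contains $0$, since $\Ext^*_\Gamma(T,T)\neq 0$.

\emph{A resolution over $\Gamma/f$.} Write $f_j=\sum_i q_{ji}z_i$ with $q_{ji}\in Q$, and put $\eta_j=\sum_i q_{ji}\theta_i$. The operators $\eta_j$ on $F$ anticommute and satisfy $\partial\eta_j+\eta_j\partial=f_j$. They therefore act on the homology of $\bar F=F/\sum f_jF$.

Let $E$ be the exterior algebra over $\CC$ on $\epsilon_1,\dots,\epsilon_c$, and let $E\otimes F$ be the total Koszul complex of $f$ on $F$. As $f$ is regular on each term of $F$, we have quasi-isomorphisms
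\begin{align*}
\bar F\longleftarrow E\otimes F\longrightarrow E\otimes T ,
\end{align*}
and the differential on the right is zero. The operator $1\otimes\eta_j-\epsilon_j\otimes 1$ anticommutes with the differential of $E\otimes F$. It induces $\eta_j$ on the left and $-\epsilon_j$ on the right. Thus $H_*(\bar F)\simeq E\otimes T$, with $\eta_j$ acting as $-\epsilon_j$.

Let $D=\bigoplus D_i$ be the graded dual of $\CC[\chi_1,\dots,\chi_c]$, with $D_i$ in homological degree $2i$. Consider the complex of projective $\Gamma/f$-modules
\begin{align*}
C=\Big(\bar F\otimes D,\ \partial+\sum_j\eta_j\chi_j\Big).
\end{align*}
Filter it by the degree in $D$. The first page of the spectral sequence is $E\otimes D\otimes T$ with differential $-\sum\epsilon_j\chi_j$. This is the dual of the Koszul complex of $\chi_1,\dots,\chi_c$, tensored with $T$, and its homology is $T$ in degree $0$. Hence $C$ is a projective resolution of $T$ over $\Gamma/f$.

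\emph{The equivalence.} It follows that $\Ext^*_{\Gamma/f}(T,T)$ is the cohomology of
\begin{align}\label{eq-ext}
\Big(H\otimes\CC[\chi],\ \partial^*+\sum_j\chi_j\eta_j^*\Big).
\end{align}
This cohomology is a finitely generated graded $\CC[\chi]$-module. It is finite-dimensional if and only if its localisation at each non-zero $\xi\in\CC^c$ vanishes.

A $\mathbb{Z}/2$-graded complex of finite free modules over a regular local ring is exact if and only if its fibre is. Indeed, if it is exact, then its modules of cycles are syzygies of arbitrarily high order, so they are free and the complex splits. The converse follows from Nakayama's lemma. Finally, the fibre of \eqref{eq-ext} at $\xi$ is $(H,\delta_v)$ with $v=\sum\xi_j\bar f_j$.
\end{proof}

We call $\Sigma(\Gamma)$ the \emph{critical cone} of $\Gamma$. In our applications $Q$ is a domain and $\Gamma$ is torsion-free, so the case $c=1$ shows that the cone is independent of the choices made.

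\section{The obstruction}\label{sec-obstruction}

\subsection{Lifting an NCCR}

We use the following theorem of Auslander and Goldman (\cite{AG60}, Theorem 4.4): a finitely generated reflexive module over a regular local ring is free if its endomorphism ring is free. Consequently, if $\End_R(M)$ is an NCCR, then $M$ is locally free on the regular locus of $R$.

The next proof adapts the deformation argument of \cite{Ces20}, \S 2. We lift only the algebra, so no algebraisation of the vector bundle is needed.

\begin{prps}[Lifting]\label{prps-lift}
Let $Q$ be as in Section \ref{sec-cone}, let $f=(f_1,\dots,f_c)$ be a regular sequence in $\mm$, and let $R=Q/f$. Suppose that $R$ is regular in codimension three and has an NCCR $\Lambda$. Then there is a finite $Q$-algebra $\Gamma$ such that $f$ is $\Gamma$-regular and $\Gamma/f\simeq\Lambda$. It is maximal Cohen--Macaulay over $Q$ and has finite global dimension.
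\end{prps}

\begin{proof}
Write $\Lambda=\End_R(M)$, and let $\mathcal{E}_0$ be the vector bundle defined by $M$ on the regular locus $U\subset\Spec R$. The complement of $U$ has codimension at least four and $\Lambda$ is maximal Cohen--Macaulay. So the local cohomology of $\Lambda$ along this complement vanishes in degrees at most $3$, and
\begin{align}\label{eq-vanishing}
H^0(U,\sEnd\mathcal{E}_0)=\Lambda,\qquad H^1(U,\sEnd\mathcal{E}_0)=H^2(U,\sEnd\mathcal{E}_0)=0 .
\end{align}

Let $J=(f_1,\dots,f_c)$, and let $U_j$ be the open subscheme of $\Spec Q/J^{j+1}$ with underlying set $U$. Each $J^j/J^{j+1}$ is a finite free $R$-module. Suppose that $\mathcal{E}_0$ has been extended to a vector bundle $\mathcal{E}_{j-1}$ on $U_{j-1}$. The obstruction to extending it to $U_j$ lies in $H^2(U,\sEnd\mathcal{E}_0\otimes J^j/J^{j+1})$ (\cite{Ill05}, Theorem 8.5.3), and this group is zero by \eqref{eq-vanishing}. We obtain compatible bundles $\mathcal{E}_j$ for all $j$.

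Put $\Lambda_j=H^0(U_j,\sEnd\mathcal{E}_j)$. By \eqref{eq-vanishing} we have exact sequences
\begin{align*}
0\to\Lambda\otimes_R J^j/J^{j+1}\to\Lambda_j\to\Lambda_{j-1}\to 0 .
\end{align*}
Let $\Gamma=\varprojlim\Lambda_j$, filtered by $\Gamma^0=\Gamma$ and $\Gamma^j=\ker(\Gamma\to\Lambda_{j-1})$. This filtration is complete and separated, and
\begin{align}\label{eq-graded}
\bigoplus_j\Gamma^j/\Gamma^{j+1}\simeq\Lambda\otimes_R\bigoplus_j J^j/J^{j+1}=\Lambda[t_1,\dots,t_c]
\end{align}
as a module over $\bigoplus J^j/J^{j+1}=R[t_1,\dots,t_c]$.

Since $Q$ is $J$-adically complete, successive approximation shows that lifts of finitely many generators of $\Lambda$ generate $\Gamma$ as a $Q$-module, and that $\Gamma^j=J^j\Gamma$. Now \eqref{eq-graded} says that $\Gamma/f\simeq\Lambda$ and that $f$ is quasi-regular on $\Gamma$. Hence $f$ is $\Gamma$-regular (\cite{Mat86}, Theorem 16.3), and $\depth\Gamma=\dim R+c=\dim Q$. The global dimension of $\Gamma$ is finite by Lemma \ref{lem-basic}(1).
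\end{proof}

\begin{cor}\label{cor-embedded}
Under the hypotheses of Proposition \ref{prps-lift}, the classes $\bar f_1,\dots,\bar f_c$ are linearly independent.
\end{cor}

\begin{proof}
Apply Proposition \ref{prps-cone}, recalling that $0\in\Sigma(\Gamma)$.
\end{proof}

For regular $Q$ this recovers the result of Dao and \v{C}esnavi\v{c}ius quoted in the introduction. To go further we need non-zero vectors in $\Sigma(\Gamma)$.

\subsection{Pullbacks of a cone}\label{subsec-pullback}

Let $W$ be a finite-dimensional vector space. Let $X\subset W$ be a reduced and irreducible Cohen--Macaulay cone which spans $W$. Its \emph{dual} $X^\vee\subset W^*$ is the closure of the set of linear forms which vanish on the tangent space to $X$ at some non-zero smooth point.

An element $A\in\nn\otimes W$ defines a map $\Spec S\to W$. We put
\begin{align*}
R=S\otimes_{\CC[W]}\CC[X],
\end{align*}
and say that $R$ has the \emph{expected dimension} if $\dim R=N-\codim X$.

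From now on $(Q,\mm)$ denotes the completion of $\CC[X][y_1,\dots,y_N]$ at the origin. It is Cohen--Macaulay. It is a domain, because its associated graded ring is one. As $X$ spans $W$, we have
\begin{align*}
\mm/\mm^2=W^*\oplus\nn/\nn^2 .
\end{align*}
For $\xi\in W^*$ put
\begin{align*}
f_\xi=\xi-\xi(A)\in\mm ,
\end{align*}
where the first term is a function on $X$ and the second lies in $\nn$. Let $f$ be the sequence of the $f_\xi$ for $\xi$ in a basis of $W^*$. Then $Q/f=R$. If $R$ has the expected dimension, then $\dim R=\dim Q-\dim W$. In that case $f$ is regular on $Q$, and on every maximal Cohen--Macaulay $Q$-module.

\begin{lemma}\label{lem-regular}
If $R$ has the expected dimension, then $\Spec R\to X$ takes regular points to regular points.
\end{lemma}

\begin{proof}
A noetherian local ring is regular if its quotient by a regular sequence is regular. So $Q$ is regular at any point where $R$ is. Regularity then descends along the flat map $\CC[X]\to Q$.
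\end{proof}

\begin{prps}[Lower bound]\label{prps-lower}
Let $\Gamma$ be a finite $Q$-algebra which is maximal Cohen--Macaulay and has finite global dimension. Then $X^\vee\subset\Sigma(\Gamma)$.
\end{prps}

\begin{proof}
As $\Sigma(\Gamma)$ is closed and contains $0$, it is enough to consider a non-zero $\xi$ which vanishes on the tangent space at a smooth point $x\neq 0$. This tangent space contains $x$ and is constant along $\CC^*x$. Hence at the generic point of the line $\CC x$ the variety $X$ is regular, while the scheme $X\cap\{\xi=0\}$ is not.

Let $\pp\subset Q$ be the prime ideal of the line $\CC x\times 0$. Completion of an algebra of finite type over $\CC$ is flat with regular fibres. So $Q_\pp$ is regular and $(Q/\xi)_\pp$ is not.

The $Q$-module $\Gamma$ is non-zero and maximal Cohen--Macaulay, hence torsion-free. Therefore $\xi$ is $\Gamma$-regular, and $\Gamma_\pp$ is a non-zero free $Q_\pp$-module. Then $(\Gamma/\xi)_\pp$ is a non-zero free module over $(Q/\xi)_\pp$. By Lemma \ref{lem-basic}(2), applied over $Q/\xi$, the algebra $\Gamma/\xi$ has infinite global dimension. Proposition \ref{prps-cone} gives $\xi\in\Sigma(\Gamma)$.
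\end{proof}

\begin{defn}
We say that $A$ is \emph{transverse to $X$} if $\xi(A)\notin\nn^2$ for all non-zero $\xi\in X^\vee$.
\end{defn}

Equivalently, $\bar f_\xi\notin X^\vee$ for all non-zero $\xi\in W^*$.

\begin{cor}\label{cor-obstruction}
Suppose that $R$ has the expected dimension, is regular in codimension three and has an NCCR. Then $A$ is transverse to $X$.
\end{cor}

\begin{proof}
Let $\Gamma$ be the lift of the NCCR given by Proposition \ref{prps-lift}. Since $\Gamma/f$ has finite global dimension, $\bar f_\xi\notin\Sigma(\Gamma)$ for all $\xi\ne 0$. By Proposition \ref{prps-lower} the cone $\Sigma(\Gamma)$ contains $X^\vee$.
\end{proof}

\section{Determinantal and Pfaffian singularities}\label{sec-classification}

\subsection{The standard resolutions}

We now take $X$ to be the cone of matrices of rank at most $r$ in $W$, in one of two cases:
\begin{enumerate}
\item[(D)] $W$ consists of all $n\times n$ matrices, and $1\le r\le n-1$.
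\item[(P)] $W$ consists of the skew-symmetric ones, $n$ is odd, $r$ is even, and $2\le r\le n-3$.
\end{enumerate}
Classically, $X$ is normal and Gorenstein, its codimension is $(n-r)^2$ or $\binom{n-r}{2}$ respectively, and its smooth locus consists of the matrices of rank $r$.

Identify $W^*$ with $W$ by the pairing $\tr(\xi x)$. The tangent space at a matrix $x$ of rank $r$ consists of the matrices $gx+xh$ in case (D), and $g^tx+xg$ in case (P). So $\xi$ vanishes on it if and only if $\xi x=x\xi=0$. For a given $\xi$, such an $x$ exists exactly when $\dim\ker\xi\ge r$. Thus
\begin{align}\label{eq-dual}
X^\vee=\{\xi\in W\mid\rk\xi\le n-r\}.
\end{align}

We have $\CC[X]=\CC[Z]^G$ for the following representation $Z$ of a reductive group $G$, with quotient map $\pi:Z\to X$. In each case we also fix a representation $V$ of $G$.
\begin{enumerate}
\item[(D)] $G=\GL_r$, $Z=\Mat_{n\times r}\oplus\Mat_{r\times n}$ and $\pi(u,v)=uv$. Let $V$ be the sum of the irreducible polynomial representations whose Young diagrams have at most $r$ rows and at most $n-r$ columns.
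\item[(P)] $G=\Symp_r$, $Z=\Mat_{r\times n}$ and $\pi(v)=v^t\Omega v$, where the symplectic form $\Omega$ pairs the coordinates $2i-1$ and $2i$. Let $V$ be the sum of the irreducible representations whose Young diagrams have at most $r/2$ rows and at most $(n-r-1)/2$ columns.
\end{enumerate}

\begin{theorem}[\cite{BLV16}; \cite{SV17}, \S\S 5--6]\label{thm-standard}
In both cases the algebra of covariants $\Lambda_X=(\End V\otimes\CC[Z])^G$ is an NCCR of $\CC[X]$.
\end{theorem}

Grade $\Lambda_X$ by the degree in $\CC[Z]$. Its completion at the origin is
\begin{align*}
\widehat\Lambda=(\End V\otimes\CC[[Z]])^G .
\end{align*}
The degree zero part $\End_G V$ is semisimple, so $\rad\widehat\Lambda$ consists of the series with zero constant term. The algebras $\widehat\Lambda$ and
\begin{align*}
\Gamma_X=\Lambda_X\otimes_{\CC[X]}Q=\widehat\Lambda[[y_1,\dots,y_N]]
\end{align*}
have finite global dimension, and $\Gamma_X$ is maximal Cohen--Macaulay over $Q$.

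\subsection{Their critical cones}

The next lemma is what homological projective duality predicts, and in case (P) it is closely related to the duality proved in \cite{RS19}. The idea of comparing a Clifford module with a bounded set of weights is that of the grade restriction arguments in \cite{ADS15} and \cite{RS19}. We give a direct proof.

\begin{lemma}\label{lem-clifford}
If $\xi\in W$ and $\rk\xi>n-r$, then $\widehat\Lambda/\xi$ has finite global dimension.
\end{lemma}

\begin{proof}
Suppose not, and take a finitely generated $\widehat\Lambda/\xi$-module of infinite projective dimension. Projective $\widehat\Lambda/\xi$-modules have projective dimension at most $1$ over $\widehat\Lambda$. So passing to a syzygy over $\widehat\Lambda/\xi$ lowers $\pd_{\widehat\Lambda}$ as long as the latter exceeds $1$. We may therefore assume that our module is the cokernel of an injection $\phi:P_1\to P_0$ of finitely generated projective $\widehat\Lambda$-modules. Since $\xi$ kills the cokernel, there is $\psi:P_0\to P_1$ with
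\begin{align*}
\phi\psi=\xi,\qquad\psi\phi=\xi .
\end{align*}

Suppose that some component of $\phi$ or $\psi$ is an isomorphism between indecomposable summands. Then Gaussian elimination splits off from $(\phi,\psi)$ a direct summand $(1,\xi)$ or $(\xi,1)$, whose cokernel is zero or projective over $\widehat\Lambda/\xi$. After removing all such summands, $\phi$ and $\psi$ have entries in $\rad\widehat\Lambda$. We still have $P_0\neq0$, as the cokernel is not projective.

Each $P_i$ corresponds to a representation $V_i$ of $G$ which is a sum of irreducible constituents of $V$. The maps $\phi$ and $\psi$ are $G$-equivariant power series on $Z$ with zero constant term, valued in $\Hom(V_1,V_0)$ and $\Hom(V_0,V_1)$. The function $\xi$ becomes the quadratic form $q(z)=\tr(\xi\pi(z))$. Hence the linear terms of $\phi$ and $\psi$ give a $G$-equivariant linear map
\begin{align*}
\gamma:Z\to\End(V_0\oplus V_1),\qquad\gamma(z)^2=q(z).
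\end{align*}

Let $\lambda:\CC^*\to G$ be $\diag(t,1,\dots,1)$ in case (D), and $\diag(t,t^{-1},1,\dots,1)$ in case (P). Its weights on $Z$ lie in $\{-1,0,1\}$. The weight spaces $Z_1$ and $Z_{-1}$ are the first row of $v$ and the first column of $u$ in case (D), and the first two rows of $v$ in case (P). Both are isotropic for $q$, and the matrix of the pairing between them is a non-zero multiple of $\xi$.

Put $\rho=\rk\xi$, and choose $z_1,\dots,z_\rho\in Z_1$ and $z'_1,\dots,z'_\rho\in Z_{-1}$ dual under this pairing. They span a non-degenerate quadratic space of dimension $2\rho$. Its Clifford algebra is simple, and so acts faithfully on the non-zero space $V_0\oplus V_1$. In particular
\begin{align*}
\gamma(z_1)\gamma(z_2)\cdots\gamma(z_\rho)\neq0 .
\end{align*}
This operator raises $\lambda$-weights by $\rho$. But the $\lambda$-weights of $V$ lie in $[0,n-r]$ in case (D), and in $[-\frac{n-r-1}{2},\frac{n-r-1}{2}]$ in case (P). Thus $\rho\le n-r$, which is a contradiction.
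\end{proof}

\begin{prps}\label{prps-upper}
We have $\Sigma(\Gamma_X)=X^\vee$.
\end{prps}

\begin{proof}
One inclusion is Proposition \ref{prps-lower}. For the other, represent a vector outside $X^\vee$ by $g=\xi+\ell$, where $\xi\in W^*$ and $\ell$ is a linear form in the $y_i$. As $g\ne0$, it is $\Gamma_X$-regular. By Proposition \ref{prps-cone} it suffices to show that $\Gamma_X/g$ has finite global dimension.

If $\ell\neq0$, we can eliminate one of the $y_i$, and $\Gamma_X/g$ is a power series ring over $\widehat\Lambda$. If $\ell=0$, then $\rk\xi>n-r$ by \eqref{eq-dual}, and $\Gamma_X/g$ is a power series ring over the algebra $\widehat\Lambda/\xi$ of Lemma \ref{lem-clifford}. In either case Lemma \ref{lem-basic}(1) applies.
\end{proof}

\subsection{Existence}

Let $A\in\nn\otimes W$, and let $R$ be as in Section \ref{subsec-pullback}. If $R$ has the expected dimension, then it is Gorenstein, being the quotient of the Gorenstein ring $Q$ by a regular sequence.

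\begin{prps}[Existence]\label{prps-existence}
Suppose that $R$ has the expected dimension and that $A$ is transverse to $X$. Then the regular locus of $R$ is the locus where $\rk A=r$. If $R$ is normal, then $\Lambda=\Lambda_X\otimes_{\CC[X]}R$ is an NCCR of $R$.
\end{prps}

\begin{proof}
We have $\Lambda=\Gamma_X/f$, and $f$ is $\Gamma_X$-regular. So $\Lambda$ is maximal Cohen--Macaulay over $R$. By transversality and Proposition \ref{prps-upper}, $\bar f_\xi\notin\Sigma(\Gamma_X)$ for all $\xi\neq0$. Hence $\Lambda$ has finite global dimension by Proposition \ref{prps-cone}.

Write $\Lambda_X=\End(M_X)$ with $M_X$ reflexive. Then $M_X$ is locally free on the smooth locus of $X$. Let $U\subset\Spec R$ be the preimage of this locus, that is, the set where $\rk A=r$. On $U$ the algebra $\Lambda$ is locally free of positive rank, so $U$ is regular by Lemma \ref{lem-basic}(2). By Lemma \ref{lem-regular} it is the whole regular locus.

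If $R$ is normal, the complement of $U$ has codimension at least two. Let $M$ be the reflexive hull of $M_X\otimes R$. The algebras $\Lambda$ and $\End_R(M)$ are reflexive $R$-modules and are isomorphic over $U$. They are therefore isomorphic.
\end{proof}

\subsection{Isolated singularities}

\begin{prps}\label{prps-isolated}
If $A$ is transverse to $X$, then $N\ge\dim X^\vee$. If in addition $R$ has the expected dimension and is an isolated singularity, then
\begin{align}\label{eq-bounds}
\dim X^\vee\le N\le\codim_W\Sing X ,
\end{align}
and $r=1$ in case {\rm (D)}, while $r=2$ in case {\rm (P)}.
\end{prps}

\begin{proof}
The $\xi$ with $\xi(A)\in\nn^2$ form a subspace of $W^*$ of codimension at most $N$. It meets the cone $X^\vee$ only at $0$, so $\dim X^\vee\le N$.

The preimage of $\Sing X$ in $\Spec R$ is cut out of the completion of $\Sing X\times\CC^N$ by the $\dim W$ equations $f$. Its dimension is therefore at least $N-\codim_W\Sing X$. By Lemma \ref{lem-regular} it consists of singular points. This gives the second inequality.

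Put $s=n-r$. In case (D), \eqref{eq-bounds} gives $s(s+2r)\le(s+1)^2$, that is, $2sr\le2s+1$. So $r=1$. In case (P) it gives
\begin{align*}
\tfrac12(s-1)(s+2r)\le\tfrac12(s+1)(s+2),
\end{align*}
that is, $r\le(2s+1)/(s-1)$. As $s\ge3$, we get $r<4$, and so $r=2$.
\end{proof}

\subsection{Gorenstein singularities of codimension three}

Let $R=S/I$ be Gorenstein, with $I\subset\nn^2$ of height three. By the structure theorem of Buchsbaum and Eisenbud \cite{BE77}, the minimal number $n$ of generators of $I$ is odd, and $I$ is generated by the Pfaffians of size $n-1$ of a skew-symmetric $n\times n$ matrix $A$ with entries in $\nn$.

\begin{cor}\label{cor-codim3}
Suppose that such an $R$ is regular in codimension three. Then it has an NCCR if and only if
\begin{align}\label{eq-onegeneric}
u^tAv\notin\nn^2\quad\text{for all linearly independent }u,v\in\CC^n .
\end{align}
In that case $N\ge2n-3$. If moreover $R$ is an isolated singularity, then $n=5$ and $4\le\dim R\le7$.
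\end{cor}

\begin{proof}
If $n=3$, then $R$ is a complete intersection and the entries of $A$ lie in $I\subset\nn^2$. So \eqref{eq-onegeneric} fails, and there is no NCCR by Corollary \ref{cor-embedded}.

If $n\ge5$, we are in case (P) with $r=n-3$, and $R$ is normal by Serre's criterion. By \eqref{eq-dual} the non-zero elements of $X^\vee$ are the matrices $uv^t-vu^t$ with $u$ and $v$ independent. So transversality is the condition \eqref{eq-onegeneric}, and the first claim follows from Corollary \ref{cor-obstruction} and Proposition \ref{prps-existence}. The rest is Proposition \ref{prps-isolated}, since $\dim X^\vee=2n-3$ and $\codim_W\Sing X=10$.
\end{proof}

All four dimensions occur, and in each of the dimensions $5$, $6$ and $7$ there are infinitely many such singularities.

\begin{exmpl}
Take case (P) with $n=5$ and $r=2$. Both $X$ and $X^\vee$ are cones of dimension $7$ in a space of dimension $10$. Let $B_1,\dots,B_{10}$ be a general basis of $W$, and let $L$ be the span of $B_1,\dots,B_7$. Then $\dim(X\cap L)=4$ and $L^\perp\cap X^\vee=0$.

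Let $0\le e\le3$, and let $g_1,g_2,g_3$ be elements of the square of the maximal ideal of $\CC[[w_1,\dots,w_e]]$ such that $\CC[[w]]/(g_1,g_2,g_3)$ is finite-dimensional. Over $S=\CC[[y_1,\dots,y_7,w_1,\dots,w_e]]$ put
\begin{align*}
A=\sum_{i=1}^7y_iB_i+\sum_{j=1}^3g_j(w)B_{7+j}.
\end{align*}
Then $A$ is transverse to $X$. The ring $R/(w)$ has dimension $4$, so $R$ has the expected dimension $4+e$. The matrix $A$ vanishes only at the closed point. By Proposition \ref{prps-existence}, $R$ is an isolated singularity, hence normal, and it has an NCCR.

Since $A$ is a minimal presentation matrix of $I$, its entries generate a Fitting ideal of $I$. The quotient of $S$ by this ideal is therefore an invariant of $R$, and it equals $\CC[[w]]/(g_1,g_2,g_3)$. For $e\ge1$ we thus get infinitely many non-isomorphic rings $R$.
\end{exmpl}

\begin{exmpl}\label{ex-sharp}
The anticanonical cone over a del Pezzo surface of degree five is defined by the Pfaffians of a $5\times5$ matrix of linear forms in $N=6$ variables. Since $6<2\cdot5-3$, condition \eqref{eq-onegeneric} fails. Yet the anticanonical cone over any smooth del Pezzo surface has an NCCR (\cite{VdB04}, \S 7). So regularity in codimension three cannot be weakened to regularity in codimension two.
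\end{exmpl}

\section{Conclusion}

It remains to put the obstruction and the construction together.

\begin{theorem}[Existence criterion]\label{thm-main}
Let $S=\CC[[y_1,\dots,y_N]]$, with maximal ideal $\nn$. Let $A$ be an $n\times n$ matrix with entries in $\nn$, and let $R=S/I$, where either
\begin{enumerate}
\item[\rm (D)] $1\le r\le n-1$, and $I$ is generated by the minors of $A$ of size $r+1$ and has height $(n-r)^2$; or
\item[\rm (P)] $A$ is skew-symmetric, $n$ is odd, $r$ is even, $2\le r\le n-3$, and $I$ is generated by the Pfaffians of $A$ of size $r+2$ and has height $\binom{n-r}{2}$.
\end{enumerate}
Assume that $R$ is regular in codimension three. Then $R$ has an NCCR if and only if
\begin{align*}
\tr(\xi A)\notin \nn^2
\end{align*}
for every non-zero complex $n\times n$ matrix $\xi$ of rank at most $n-r$, taken skew-symmetric in case {\rm (P)}. When this holds, $\Lambda_X\otimes_{\CC[X]}R$ is an NCCR. If $R$ has an NCCR and is an isolated singularity, then $r=1$ in case {\rm (D)} and $r=2$ in case {\rm (P)}.
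\end{theorem}

\begin{proof}
The minors, respectively the Pfaffians, of the generic matrix generate the ideal of $X$. So $R=S\otimes_{\CC[W]}\CC[X]$, and the hypothesis on the height says that $R$ has the expected dimension. Hence $R$ is Gorenstein, and it is normal by Serre's criterion.

By \eqref{eq-dual} the stated condition says that $A$ is transverse to $X$. Corollary \ref{cor-obstruction} shows that it is necessary. Proposition \ref{prps-existence} shows that it is sufficient, and supplies the NCCR. The statement on isolated singularities is Proposition \ref{prps-isolated}.
\end{proof}

\end{document}
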